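# Convergent range expansion for the BCS state of a unitary Fermi gas with a finite-ranged potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the zero-temperature Bardeen-Cooper-Schrieffer (BCS) problem for a bounded, exponentially decaying potential near its first zero-energy resonance. At any fixed 1/(k_F a_s) and small enough range, we prove that the BCS ground state is unique and that its gap function, chemical potential and energy are convergent power series in the range. Through third order the problem reduces to an explicit function of two variables. The scattering length and effective range fix the first-order correction. The second order involves exactly one further parameter, which obeys a sharp bound for attractive potentials at unitarity. For the Jost-Kohn potential at unitarity, the energy in units of the free-gas value is 0.5906 + 0.2732ρ − 0.0292ρ² − 0.0204ρ³ + O(ρ⁴), where ρ = k_F r₀. For this potential we also prove uniqueness and analyticity at every range, on the whole BCS side and through unitarity.

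## 1. Introduction

A Fermi gas near a Feshbach resonance is usually modelled by a contact interaction. Its BCS ground state [1] can be expressed through elliptic integrals [2,3]. In dense atomic clouds and in neutron matter, however, the range of the force is not negligible compared with the particle spacing.

The BCS equations with finite-ranged potentials have mostly been treated numerically [4–7]. Werner and Castin [8] showed that the leading energy correction is linear in the effective range, with a universal coefficient. Forbes, Gandolfi and Gezerlis [9] computed that coefficient by quantum Monte Carlo and left the universality of the quadratic term open. Mean-field equations containing only the scattering length and effective range arise in the two-channel model [10,11]. For local potentials, Bräunlich, Hainzl and Seiringer [12] proved that the gap converges pointwise to the contact gap. Their theorem concerns fixed chemical potential and finite negative scattering length, and it gives no rate or correction terms.

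Mal and Deb [13] studied the problem numerically for the Jost-Kohn (JK) potential [14], whose parameters are the scattering length a_s and the effective range r₀. They obtained the momentum dependence of the gap and the range dependence of the gap and chemical potential. They also proposed that their results hold for all potentials with an effective-range expansion, and raised the question of whether the JK crossover is smooth.

Our aim is to determine the range dependence analytically, with proofs. We show that the range expansion converges, including at unitarity and for positive scattering length, and we calculate its first coefficients in closed form. This identifies the order at which effective-range universality ends. All results concern BCS theory; we make no claim about the exact many-body ground state.

Section 2 contains the theorems and their proofs. Section 3 evaluates the coefficients and compares them with earlier work. Section 4 concludes.

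## 2. Theoretical methods

We set ħ = 2m = 1 and write $\int_k=\int d^3k/(2\pi)^3$. Atoms of opposite spin interact through a bounded potential 2V(r), so their relative motion is governed by −∇² + V.

A BCS state $\prod_{\mathbf k}(u_{\mathbf k}+v_{\mathbf k}c^\dagger_{\mathbf k\uparrow}c^\dagger_{-\mathbf k\downarrow})|0\rangle$ is described by $z_{\mathbf k}=|u_{\mathbf k}|^2-|v_{\mathbf k}|^2$ and $\varphi_{\mathbf k}=2\bar u_{\mathbf k}v_{\mathbf k}$, with z² + |φ|² = 1. No rotational symmetry is assumed. The reduced BCS Hamiltonian gives the energy density and total density

$$\mathcal E=\int_k k^2(1-z_{\mathbf k})+\frac12\int V(r)|\varphi(\mathbf r)|^2d^3r,\qquad n=\int_k(1-z_{\mathbf k})=\frac{k_F^3}{3\pi^2}.\tag{1}$$

A ground state minimises $\mathcal E$ at fixed n among BCS states of finite kinetic energy. The grand potential $\Omega=\mathcal E-\mu n$ is stationary at $z_k=\xi_k/E_k$, $\varphi_k=\Delta_k/E_k$, provided that

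$$\Delta_k=-\int_{k'}\hat V(\mathbf k-\mathbf k')\frac{\Delta_{k'}}{E_{k'}},\qquad E_k=\sqrt{\xi_k^2+\Delta_k^2},\qquad \xi_k=k^2-\mu .\tag{2}$$

The following criterion is a zero-temperature form of the relative entropy argument of Ref. [15].

**Lemma.** *Let Δ_k be a bounded real solution of (2) with inf E_k > 0. Suppose that −1 is the lowest eigenvalue of $A=E^{-1/2}VE^{-1/2}$ and is simple. Then the corresponding state is the unique minimiser of Ω, up to a constant phase of φ. It is therefore the unique ground state at its density.*

*Proof.* Equation (2) says that (E + V)φ = 0, so E^{1/2}φ is an eigenvector of A with eigenvalue −1. Since φ ∈ L² and V is bounded, Δ ∈ L² and the kinetic energy is finite. For any other state (z + δz, φ + δφ),

$$\delta\Omega=-\int_kE\,(z\,\delta z+\varphi\,\mathrm{Re}\,\delta\varphi)+\tfrac12\langle\delta\varphi,V\delta\varphi\rangle=\tfrac12\int_kE\,\delta z^2+\tfrac12\langle\delta\varphi,(E+V)\delta\varphi\rangle .\tag{3}$$

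The second equality uses z² + |φ|² = 1 for both states. By hypothesis E + V ≥ 0, with kernel spanned by φ. Hence δΩ ≥ 0, and equality forces δz = 0 and δφ ∝ φ. ∎

For such a solution the pressure P = −Ω satisfies

$$P=\int_k\Big(E_k-\xi_k-\frac{\Delta_k^2}{2E_k}\Big),\qquad n=\frac{dP}{d\mu}.\tag{4}$$

The second relation follows from minimality wherever P is differentiable.

### 2.1 Finite-ranged potentials and their scattering solutions

We consider radial potentials

$$V(r)=\ell^{-2}U_s(r/\ell),\qquad s=\ell/a_s,\tag{5}$$

under three assumptions:

- The map $s\mapsto e^{4x}U_s(x)\in L^\infty(0,\infty)$ is holomorphic near s = 0 and real for real s.
- The potential U_s has inverse scattering length s.
- −∇² + U₀ ≥ 0, and the regular solution ψ₀ of ψ″ = U₀ψ can be normalised so that ψ₀(∞) = 1.

Any exponential decay rate can be brought to this form by rescaling ℓ. Tuning the depth of a bounded, exponentially decaying potential through its first resonance gives such a family. Finite repulsive cores are allowed.

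Let X be the space of continuous functions on [0,∞) with finite norm $\sup e^{-2x}|W(x)|$. Put j(p,x) = sin(px)/p, q² = ℓ²μ with |q| < 1/2, and L = ℝ + i. Define

$$TW(p)=-\int_0^\infty U_s(x)W(x)j(p,x)\,dx,\qquad G(x,y)=\frac1\pi\int_L\frac{\sin px\,\sin py}{p^2-q^2}\,dp=\frac{\sin qx_<\cos qx_>}{q}.\tag{6}$$

The last equality follows by residues. The function TW is even and holomorphic for |Im p| < 2. For |Im p| ≤ 1 it is bounded by const·‖W‖/(1 + |p|). The operator GU_s is compact on X by the Arzelà-Ascoli theorem.

Consider the operator on X × ℂ given by

$$M(W,\lambda)=\big((1+GU_s)W-\lambda\,j(q,\cdot),\ TW(q)\big).\tag{7}$$

It is holomorphic in (s, q²) and differs from the identity by a compact operator.

At s = q = 0 the kernel of 1 + GU₀ is spanned by ψ₀, and $T\psi_0(0)=-\int x\psi_0''\,dx=1$. Suppose M(W,λ) = 0 there. Integrating the first component against −U₀ψ₀ gives λ = 0, so W ∝ ψ₀. The second component then gives W = 0. Thus M is invertible for small s and q.

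Define (ψ, ℓK) = M⁻¹(0,1). Then ψ is the regular scattering solution with asymptotic form cos qx + ℓK j(q,x). Consequently

$$K(\mu)=\sqrt\mu\,\cot\delta(\sqrt\mu)=-\frac1{a_s}+\frac{r_e}{2}\mu+w\mu^2+O(\ell^5),\tag{8}$$

where δ is the s-wave phase shift, r_e = O(ℓ) is the effective range and w = O(ℓ³).

The half-on-shell form factor f = Tψ satisfies f(q) = 1. Two of its zero-energy moments will be needed:

$$c=-\frac{\ell^2}{2}f''(0)\Big|_{q=0},\qquad g=-\frac{\ell^3}{32\pi^2}\int_L\frac{f(p)^4}{p^4}\,dp\,\Big|_{q=0}.\tag{9}$$

Let χ(r) be the asymptotic form of ψ minus ψ itself, in unscaled variables. Then χ(0) = 1 and χ″ + μχ = −Vψ. Integration by parts gives

$$f(\ell k)=1-\xi_k\int_0^\infty\chi(r)\frac{\sin kr}{k}\,dr,\qquad c=\int_0^\infty r\chi(r)\,dr\,\Big|_{\mu=0}.\tag{10}$$

The JK potential of Ref. [13] belongs to this class. It can be written as

$$V(r)=-2\kappa^2\,\mathrm{sech}^2\big(\kappa r+\tfrac12\ln\alpha\big),\qquad \alpha=\sqrt{1-2r_0/a_s},\quad\beta=1+\alpha,\quad\kappa=\beta/r_0 .\tag{11}$$

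The same formula with α < 1 continues the family to a_s > 2r₀. The radial equation has the solutions $e^{\pm ikr}[\pm ik-\kappa\tanh(\kappa r+\frac12\ln\alpha)]$. They give K = −1/a_s + r₀μ/2 exactly, so r_e = r₀ and w = 0. At zero energy $\chi=(\beta-2r/a_s)/(1+\alpha e^{2\kappa r})$, and hence

$$c=-\frac{r_0^2}{4\beta}\mathrm{Li}_2(-1/\alpha)+\frac{r_0^3}{2a_s\beta^3}\mathrm{Li}_3(-1/\alpha).\tag{12}$$

At unitarity χ = (1 − tanh κr) cos(√μ r), and (10) gives

$$f(\ell k)=\frac{\pi r_0\xi_k}{8k}\Big[\mathrm{csch}\frac{\pi r_0(k+\sqrt\mu)}4+\mathrm{csch}\frac{\pi r_0(k-\sqrt\mu)}4\Big].\tag{13}$$

For μ = 0 this is y/sinh y with y = πkr₀/4. Since csch⁴y has the primitive coth y − ⅓coth³y, we obtain

$$c=\frac{\pi^2r_0^2}{96},\qquad g=-\frac{\pi r_0^3}{1536}.\tag{14}$$

### 2.2 Momentum-dependent gap and equation of state

For a constant gap Δ, with $E=(\xi^2+\Delta^2)^{1/2}$, define the contact functions

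$$P_0=\int_k\Big(E-\xi-\frac{\Delta^2}{2k^2}\Big),\qquad n_0=\int_k\Big(1-\frac\xi E\Big),\qquad J=\int_k\Big(\frac1E-\frac1{k^2}\Big).\tag{15}$$

For every η = 1/(k_F a_s), the contact equations J = −1/(4πa_s) and n₀ = n have a solution (μ₀, Δ₀) with Δ₀ > 0 [1,2].

Put t = Δ² and Q = μ² + t. Differentiation under the integral gives ∂_μJ = 2∂_t n₀ and ∂_μn₀ = −2t∂_tJ > 0. Euler's relations for J and n₀, which are homogeneous in (μ,Δ) of degrees 1/2 and 3/2, then give

$$\partial_\mu J=2\partial_tn_0=\frac{3n_0+\mu J}{2Q},\qquad \partial_\mu n_0=-2t\,\partial_tJ=\frac{3\mu n_0-tJ}{2Q}.\tag{16}$$

From now on Δ denotes the value of Δ_k at k² = μ, defined by analytic continuation if μ < 0. Introduce

$$\mathcal P(\mu,\Delta)=P_0+\frac{\Delta^2}{8\pi}\Big(\frac1{a_s}-\frac{r_e\mu}2-w\mu^2\Big)+c\,\Delta^2n_0+g\,\Delta^4 .\tag{17}$$

**Theorem 1.** *Let V be as in (5), set k_F = 1, and let η range over a compact subset of ℝ. There is ℓ\* > 0 such that the following hold for 0 < ℓ < ℓ\*.*

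*(i) The ground state is unique up to a phase.*

*(ii) The quantities $\mathcal E$, μ, Δ and the function $p\mapsto\Delta_{p/\ell}$ are convergent power series in ℓ. The last series converges uniformly for real p.*

*(iii) The ground state satisfies*

$$\partial_\Delta\mathcal P=O(\ell^4),\qquad\partial_\mu\mathcal P=n+O(\ell^4),\qquad\mathcal E=\mu n-\mathcal P+O(\ell^4),\tag{18}$$

$$\Delta_k=\Delta f(\ell k)+O(\ell^3)\ \text{ uniformly in }k,\qquad \Delta_k=\Delta(1-c\,\xi_k)+O(\ell^4)\ \text{ for bounded }k.\tag{19}$$

The momentum distribution $|v_k|^2=\frac12(1-\xi_k/E_k)$, called the superfluid density in Ref. [13], follows from (19).

The proof separates the amplitude of the gap from its shape, as in Ref. [16]. It also separates momenta of order k_F from those of order 1/ℓ, in an exact version of the expansion by regions [17]. Analytic range expansions for the linear two-body problem are known [18].

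*Proof.* We work near a fixed contact solution. The symbol O(ℓ^m) denotes ℓ^m times a holomorphic function of the parameters, so such estimates may be differentiated in μ and Δ.

*Step 1: separation of scales.* For W ∈ X near Δ₀ψ₀, put F = TW and Δ_k = F(ℓk). Suppose that

$$W(x)=4\pi\ell\int_kj(\ell k,x)\frac{F(\ell k)}{E_k}.\tag{20}$$

Then W(x) = 4πrφ(r) at r = ℓx, and F(ℓk) is the Fourier transform of −Vφ. Hence (2) holds.

Choose R, independent of ℓ, such that |Δ_k| < |ξ_k|/2 whenever |k| ≥ R and |Im ℓk| ≤ 1. In this region $E_k=\xi_k(1+\Delta_k^2/\xi_k^2)^{1/2}$ is holomorphic. Let C be the segment [−R,R] followed by the upper semicircle, and take ℓR < 1/2.

Let h be even, continuous on ℝ, and holomorphic and O(|k|⁻⁴) in that region. Cauchy's theorem gives

$$\int_kh=S[h]+\frac1{4\pi^2\ell^3}\int_Lp^2h(p/\ell)\,dp,\qquad S[h]=\frac1{4\pi^2}\oint_Ck^2h(k)\,dk .\tag{21}$$

The functional S annihilates polynomials and 1/k². For the integrands in (15), the line L can be pushed to i∞. Thus, for a constant gap,

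$$S[E]=P_0,\qquad S[\xi/E]=-n_0,\qquad S[1/E]=J.$$

Apply (21) to (20), and write ω = p² − q² and $\tilde E=\omega(1+\ell^4F^2/\omega^2)^{1/2}$. By (6), the part of the L integral that is linear in F equals −GU_sW. Equation (20) becomes (1 + GU_s)W = N[W], where

$$N[W]=4\pi\ell\,S\Big[j(\ell k,\cdot)\frac{F(\ell k)}{E_k}\Big]+\frac1\pi\int_Lp^2j(p,\cdot)F(p)\Big(\frac1{\tilde E}-\frac1\omega\Big)dp.\tag{22}$$

The key point is that N is a holomorphic X-valued function of (ℓ,s,μ,W) in a complex neighbourhood of (0,0,μ₀,Δ₀ψ₀). The contour C is compact and fixed, and E_k stays away from zero on it. On the segment, E_k² is close to (k² − μ₀)² + Δ₀², and we use the principal root. On L we have |ω| ≥ 3|p|²/4, so the second integral converges uniformly and is O(ℓ⁴). Both contours are symmetric under reflection in the imaginary axis, so N is real for real arguments.

*Step 2: the shape of the gap.* Since N = O(ℓ) and M is invertible, the implicit function theorem solves

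$$M(W,\lambda)=(N[W],\Delta)$$

with W and λ holomorphic in (ℓ,s,μ,Δ). Equation (20) is then equivalent to λ = 0.

On C we have j(ℓk,·) = j(q,·) + O(ℓ²) in X. Thus N is a multiple of j(q,·) plus O(ℓ³). Because M⁻¹(j(q,·),0) = (0,−1), it follows that

$$W=\Delta\psi+O(\ell^3),\qquad F=\Delta f+O(\ell^3).$$

Both F − Δf and f − 1 are holomorphic in p² and vanish at p² = q². Therefore, for bounded k,

$$F(\ell k)=\Delta f(\ell k)+O(\ell^5),\qquad f(\ell k)=1-c\,\xi_k+O(\ell^4).\tag{23}$$

These estimates give (19).

*Step 3: the amplitude.* Integrate (1 + GU_s)W − λj(q,·) = N against −U_sψ. Use the symmetry of G, the relation (1 + GU_s)ψ = ℓK j(q,·), and f(q) = 1. The result is

$$\Phi:=-\frac{\lambda}{4\pi\ell}=-\frac{K\Delta}{4\pi}+S\Big[\frac{f(\ell k)F(\ell k)}{E_k}\Big]+\frac1{4\pi^2\ell}\int_Lp^2fF\Big(\frac1{\tilde E}-\frac1\omega\Big)dp.\tag{24}$$

Now set s = ℓ/a_s. Then Φ is holomorphic in (ℓ, 1/a_s, μ, Δ), including at ℓ = 0.

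Since $1/\tilde E-1/\omega=-\ell^4F^2/(2\omega^3)+O(\ell^8)$, the last term of (24) equals 4gΔ³ + O(ℓ⁵). By (23), the middle term is, up to O(ℓ⁵), the Δ derivative of

$$S\Big[\sqrt{\xi^2+\Delta^2f(\ell k)^2}\Big]=P_0+c\Delta^2n_0+O(\ell^4).\tag{25}$$

Hence $\Phi=\partial_\Delta\mathcal P+O(\ell^4)$.

At ℓ = 0 we have Φ = Δ[J + 1/(4πa_s)], and ∂_ΔJ < 0. The equation Φ = 0 therefore has a holomorphic solution Δ(ℓ, 1/a_s, μ). For real parameters and ℓ > 0, it gives a real solution of (2).

*Step 4: minimality.* After a dilation, the operator A of the Lemma becomes $m_\ell A_sm_\ell$. Here

$$A_s=|p|^{-1}U_s|p|^{-1},\qquad m_\ell(p)=k/\sqrt{E_k}\ \text{ at }k=|p|/\ell.$$

The multipliers m_ℓ are uniformly bounded and tend to 1 for p ≠ 0. Also A₀ is compact and A_s → A₀ in norm. Hence $m_\ell A_sm_\ell\to A_0$ in norm as ℓ → 0.

By assumption, −1 is the lowest eigenvalue of A₀. It is simple: the regular s-wave solution is unique, and the centrifugal term makes every other partial wave strictly positive.

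For small ℓ, therefore, A has exactly one eigenvalue near −1, which is simple and the lowest. Since −1 is an eigenvalue of A, it is this one. The Lemma applies.

*Step 5: fixing the density.* Apply (21) to the pressure (4). At large k its integrand is Δ_k⁴/(8ξ_k³) to leading order, so the L integral contributes −gΔ⁴ + O(ℓ⁵). By (23) and (25), the C integral contributes $(1-\frac12\Delta\partial_\Delta)(P_0+c\Delta^2n_0)+O(\ell^4)$.

Thus P is holomorphic. Since $1-\frac12\Delta\partial_\Delta$ annihilates Δ² and reverses the sign of Δ⁴,

$$P=(1-\tfrac12\Delta\partial_\Delta)\mathcal P+O(\ell^4)=\mathcal P+O(\ell^4).$$

Differentiating in μ gives $n=\partial_\mu\mathcal P+O(\ell^4)$, which completes (18).

At ℓ = 0, Eq. (16) gives $dn/d\mu=\partial_\mu n_0+t(\partial_\mu J)^2/\partial_\mu n_0>0$. A last use of the implicit function theorem makes μ holomorphic in (ℓ,η) at fixed n. This proves (i) and (ii) locally in η, and compactness gives a common ℓ\*. ∎

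### 2.3 The Jost-Kohn potential at arbitrary range

**Theorem 2.** *For the potential (11), let n > 0, r₀ > 0 and 1/a_s ≤ 0. The ground state is unique up to a phase, which can be chosen so that Δ_k > 0. The quantities $\mathcal E$, μ and Δ_k are real analytic in (n, r₀, 1/a_s). For each n and r₀, uniqueness and analyticity persist in a neighbourhood of 1/a_s = 0.*

Uniqueness at fixed μ for potentials with $\hat V\le0$ is due to Hainzl and Seiringer [19]. We verify this sign condition for (11), and include a short existence argument because we also need the hypothesis of the Lemma.

*Proof.* With τ = (α − 1)/(α + 1) ∈ [0,1),

$$-V=2\kappa^2(1-\tau^2)\,\frac{\mathrm{sech}^2\kappa r}{[1+\tau-\tau(1-\tanh\kappa r)]^2}.$$

As a function of r², sech κr is completely monotone, by the product formula for cosh. So is $e^{-\kappa r}$, and therefore so is $1-\tanh\kappa r=e^{-\kappa r}\mathrm{sech}\,\kappa r$. The inverse square above is a power series in 1 − tanh κr with nonnegative coefficients. By Bernstein's theorem, −V is a positive mixture of Gaussians. Hence $\hat V<0$ everywhere.

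*Existence and uniqueness.* Fix μ > 0. On nonnegative functions, the right side of (2) is increasing in Δ and bounded by |V(0)|. A small constant times the indicator of the shell |ξ| ≤ μ/2 is a subsolution, because $\int_k|\xi|^{-1}$ diverges on that shell. Monotone iteration gives a positive, continuous, radial solution.

The compact operator −A has a positive kernel in momentum space and the positive eigenfunction E^{1/2}φ. By the Perron-Frobenius theorem, its eigenvalue 1 is the largest and is simple. The Lemma applies.

*Analyticity.* Regard (2) as an equation for bounded continuous radial functions. It is analytic in Δ and in the parameters, because $\hat V$ and Δ/E depend analytically on them as elements of L².

Its linearisation is $h\mapsto h+\hat V*(\xi^2h/E^3)$. The second term is compact, since it maps the unit ball to an equicontinuous family that decays uniformly at infinity. If h lies in the kernel, put θ = ξ²h/E³. Then

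$$\langle\theta,h\rangle=-\langle\theta,V\theta\rangle\le\langle\theta,E\theta\rangle .$$

This says that $\int_k|h|^2\xi^2\Delta_k^2/E^5\le0$, so h = 0. The implicit function theorem now gives analyticity in (μ, r₀, 1/a_s).

The branch extends to α slightly below 1. There A changes continuously in norm and retains the eigenvalue −1, which therefore remains simple and lowest.

*Fixing the density.* Adding (3) for the minimisers at μ and μ′ gives

$$(\mu'-\mu)(n'-n)\ge\tfrac12\int_kE\,(z'-z)^2.$$

Hence $dn/d\mu\ge\frac12\int_kE(\partial_\mu z)^2$. This is positive, since ∂_μz = −1/Δ_k at k² = μ.

It remains to show that n takes all positive values. For α ≥ 1 the zero-energy solution 1 − r/a_s − χ is positive for r > 0, so −∇² + V ≥ 0. Using 1 − z = ½[(1 − z)² + |φ|²] and P ≥ 0, we find

$$\tfrac12\int_kk^2(1-z)^2\le\mathcal E\le\mu n .$$

As μ → 0, this forces 1 − z → 0 in measure on bounded sets. Since 1 − z ≤ min(2, const/k⁴), we get n → 0. As μ → ∞, we have n ≥ P/μ → ∞, because P is at least the free-gas pressure. Thus μ ↦ n is an analytic bijection of (0,∞) with analytic inverse. ∎

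For each η ≤ 0, the series of Theorem 1 therefore determine the JK equation of state at every range by analytic continuation. With the continuation (11) to positive a_s, the passage through unitarity is analytic at every range.

## 3. Results and discussions

We set k_F = 1, so that n = 1/(3π²) and the free-gas energy is $\mathcal E_{FG}=1/(5\pi^2)$. We write $\zeta=\mathcal E/\mathcal E_{FG}$, t₀ = Δ₀² and Q₀ = μ₀² + t₀.

By (18), up to O(ℓ⁴) the energy is the value of $\mu n-\mathcal P$ at a nondegenerate stationary point. Treating the parameters in (17) as independent, stationarity gives

$$\frac{\partial\mathcal E}{\partial r_e}=\frac{\mu\Delta^2}{16\pi},\qquad\frac{\partial\mathcal E}{\partial c}=-\Delta^2n_0,\qquad\frac{\partial\mathcal E}{\partial g}=-\Delta^4,\qquad\frac{\partial\mathcal E}{\partial w}=\frac{\mu^2\Delta^2}{8\pi}.\tag{26}$$

### 3.1 Arbitrary scattering length

To first order, (18) reads

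$$J=-\frac{\eta}{4\pi}+\frac{r_e\mu}{8\pi},\qquad n_0=n+\frac{r_e\Delta^2}{16\pi}.$$

These have the form of the two-channel equations [10,11], here with either sign of r_e. Linearising with (16) and putting b = πη/4, we obtain

$$\mu=\mu_0+\frac{\pi t_0}8\,\frac{3\mu_0-b(2\mu_0^2-t_0)}{1+b^2t_0}\,r_e+O(\ell^2),\qquad\frac\Delta{\Delta_0}=1+\frac\pi8\,\frac{t_0-2\mu_0^2-3b\mu_0t_0}{1+b^2t_0}\,r_e+O(\ell^2).\tag{27}$$

Integrating (26) gives the energy through second order at any η:

$$\zeta=\mu_0-\frac{bt_0}2+\frac{5\pi}{16}\mu_0t_0r_e+\frac{5\pi^2t_0}{256}\,\frac{\mu_0(5t_0-4\mu_0^2)+bt_0(t_0-8\mu_0^2)}{1+b^2t_0}\,r_e^2-\frac53t_0c+O(\ell^3).\tag{28}$$

For the JK potential, c is given by (12).

As a check, take the molecular limit μ₀ ≃ −η², t₀ ≃ 16η/(3π). The terms of (28) without c become −(5/3)(η² + r_eη³ + 5r_e²η⁴/4). This is the energy of free dimers whose binding energy is taken from the effective-range expansion.

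### 3.2 Unitarity

Equation (16) implies (t∂_t)²J = tJ/(16Q). Near its zero, J is therefore linear in ln t up to cubic terms, with slope −3μn₀/(4Q). At η = 0 the gap equation is

$$J=\frac{r_e\mu}{8\pi}-2c\,\partial_t(tn_0)+O(\ell^3).$$

Solving it at fixed μ and using homogeneity gives

$$\ln\frac\Delta{\Delta_0}=\ln\frac\mu{\mu_0}-\frac\pi4Q_0r_e\sqrt{\frac\mu{\mu_0}}+\frac{4Q_0+3t_0}{3\mu_0}\,c+O(\ell^3).\tag{29}$$

Write ζ = μ₀ + ζ₁ + ζ₂ + ζ₃ + O(ℓ⁴), with ζ_i proportional to ℓ^i. Since $\mu=\partial\mathcal E/\partial n$, we have μ = μ₀ + Σ(1 + i/5)ζ_i + O(ℓ⁴). Equation (28) gives

$$\zeta_1=\frac{5\pi}{16}\mu_0t_0r_e,\qquad\zeta_2=\frac{5\pi^2}{256}\mu_0t_0(5t_0-4\mu_0^2)r_e^2-\frac53t_0c .\tag{30}$$

Inserting the resulting μ into (29) gives the gap to second order:

$$\frac\Delta{\Delta_0}=1+\frac\pi8(t_0-2\mu_0^2)r_e+\frac{\pi^2}{256}(7t_0^2-48\mu_0^2t_0+8\mu_0^4)r_e^2+\frac43\mu_0c+O(\ell^3).\tag{31}$$

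With μ and Δ known to this order, (26) yields

$$\zeta_3=\frac{5\pi^3}{12288}\mu_0t_0(77t_0^2-188\mu_0^2t_0+32\mu_0^4)r_e^3+\frac{5\pi}{48}t_0(8\mu_0^2-7t_0)\,c\,r_e-5\pi^2t_0^2g+\frac{5\pi}8\mu_0^2t_0w .\tag{32}$$

The contact solution [2] has μ₀ = 0.590606 and Δ₀ = 0.686402. For the JK potential, we insert (14) and restore units with ρ = k_F r₀:

$$\begin{aligned}
\zeta&=0.5906+0.2732\rho-0.0292\rho^2-0.0204\rho^3+O(\rho^4),\\
\mu/E_F&=0.5906+0.3278\rho-0.0409\rho^2-0.0327\rho^3+O(\rho^4),\\
\Delta/E_F&=0.6864-0.0610\rho-0.0863\rho^2+O(\rho^3),\\
\Delta_{k_F}/E_F&=0.6864-0.0610\rho-0.1152\rho^2+O(\rho^3).
\end{aligned}\tag{33}$$

By (19), the excitation gap min E_k equals Δ up to O(ρ⁴). Equations (13) and (19) give the gap at all momenta with an error O(ρ³).

### 3.3 The extent of effective-range universality

The first-order corrections depend only on a_s and r_e, in agreement with Ref. [8]. At second order the parameter c enters (28), and its coefficient never vanishes. Off-shell sensitivity of the BCS gap has been noticed before [20]. Equation (28) identifies its leading order and strength in the resonant regime.

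The parameter c is not fixed by a_s and r_e. A resonant square well of radius r_e has χ = 1 − sin(πr/2r_e) inside the well, so c = (1/2 − 4/π²)r_e². This gives ζ₂ = −0.0229r_e², against −0.0292r_e² for the JK potential. The potential independence proposed in Ref. [13] thus holds at first order and fails at second.

For attractive potentials the second-order term still has a definite sign.

**Proposition.** *If V ≤ 0 is at its first resonance, then c ≥ 3r_e²/32, and the constant is optimal. Consequently ζ₂ ≤ −0.022 (k_F r_e)².*

*Proof.* The zero-energy solution is positive and concave and tends to 1, so χ ≥ 0. For any d > 0 and χ ≥ 0,

$$\chi^2-2(1-r/d)\chi\ge-(1-r/d)_+^2 .$$

Integrate over r, using (10) and Bethe's formula $r_e=2\int(2\chi-\chi^2)\,dr$. This gives c ≥ d r_e/4 − d²/6. The choice d = 3r_e/4 proves the bound, and (30) gives the bound on ζ₂.

Equality requires χ = (1 − r/d)₊. This profile is approached by resonant wells concentrated in a thin shell of radius d. ∎

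### 3.4 Comparison with earlier results

In the zero-range unitary limit, Ref. [13] reports gaps at k_F of 0.60E_F and 0.64E_F, and ζ = 0.69. The kernel used there was constructed from a two-body T-matrix element. We use $\hat V$ itself, as the variational principle for (1) requires; Eq. (2) already sums repeated scattering. The limits are then exactly the contact values in (33).

Reference [13] also averages the gap over energy up to its half maximum. By (13) and (19), the limiting profile is Δ₀y/sinh y. Its half maximum lies at y₁ = 2.177, so the average tends to

$$\frac{2\Delta_0}{y_1^2}\int_0^{y_1}\frac{y^2\,dy}{\sinh y}=0.488E_F ,$$

compared with the reported 0.42E_F. This average is governed by the form factor at momenta of order 1/r₀, where the occupation is O(ρ⁴). It should not be identified with the excitation gap.

The BCS slope 0.2732 is about twice the Monte Carlo value 0.127(4) [9], which includes correlations absent from (1). The reduced Hamiltonian also omits the Hartree energy $\frac12n^2\int V\,d^3r$. That term is constant at fixed density, so including it leaves the minimiser unchanged. For the unitary JK potential it adds exactly −5πρ/54 to ζ.

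## 4. Conclusions

We have proved that the BCS ground state near a zero-energy resonance has a convergent expansion in the interaction range, with no logarithms or fractional powers. The function (17) determines the equation of state and the gap amplitude through third order. The scattering length and effective range suffice at first order, c enters at second order, and g and w enter at third order. For the JK potential we have obtained the unitary coefficients in closed form. We have also shown that its ground state is unique and analytic at every range, on the BCS side and through unitarity.

We have not estimated the radius of convergence, and Theorem 1 is uniform only for bounded 1/(k_F a_s). The proof uses zero temperature and exponential decay of the potential. Finite temperature and van der Waals tails require separate treatment.
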